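\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\im}{{\rm i}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\uno}{{\bf 1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\inv}{inv}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of reducibility for the 1-d Schr\"odinger equation\\
with unbounded quasiperiodic forcing}
\author{Claude}
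\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bambusi's reducibility theorem for the Schr\"odinger equation on $\R$ with a potential growing like $|x|^{2l}$, $l\geq1$, and a small, unbounded, time quasiperiodic pseudodifferential perturbation. A change of variables turns the classical orbits into circles and reduces the symbol estimates for the homological equations to one elementary lemma. The normal form then comes from a single fixed point equation, and the KAM iteration from a single inequality.
\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{schro}
\im\dot\psi=(H_0+\epsilon W(\omega t))\psi\ ,\qquad H_0=-\partial_{xx}+V(x)\ ,\quad x\in\R\ ,
\end{equation}
where $V$ grows like $|x|^{2l}$. Bambusi \cite{II} proved that, for small $\epsilon$ and most frequencies $\omega$, a quasiperiodic unitary transformation makes \eqref{schro} diagonal and autonomous. His class of perturbations contains nonpolynomial unbounded potentials and magnetic terms. The purpose of this paper is to give a simpler proof. The result is Theorem \ref{main}. It has one hypothesis fewer than the theorem of \cite{II}, and its smallness threshold does not depend on the regularity indices. It also corrects three points at which the statement in \cite{II} cannot hold literally (Remark \ref{compare}).

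Earlier results concern bounded perturbations \cite{C87,DS96,W08,GT11}, perturbations no larger than the spectral gaps \cite{BG01,LY10}, or a class of symbols in which all potentials are polynomials \cite{I}. The proof in \cite{II} has three parts: a smoothing theorem, based on a long analysis of integrals which are singular at the turning points; the diagonalization of the resulting autonomous operator; and a finitely differentiable KAM theorem, deduced in \cite{I} from an analytic one. The closest later work is that of Bambusi and Montalto \cite{III}. They remove the time dependence of the diagonal part only after the smoothing, and so reach perturbations of any order $\beta<2l-1$. Their proof combines the smoothing procedure of \cite{II}, a second smoothing theorem from \cite{BGMR}, the spectral theory of Helffer and Robert \cite{HR82} and the KAM theorem of \cite{I}.

None of these results is used here. The proof is shortened in three places.
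\begin{enumerate}
\item In a coordinate $y$ with $y^2=V(x)$ at infinity, the classical orbits become circles. Turning points then play no role, and the period, the averages and the solutions of the homological equations are all estimated by Lemma \ref{circle}.
\item The normal form solves one fixed point equation and is diagonal in the eigenbasis of $H_0$. There is no intermediate diagonalization, no homological equation for a perturbed Hamiltonian, and no need for an asymptotic expansion of the eigenvalues. The cases $l=1$ and $l>1$ differ only in a linear lemma.
\item The remainder is smoothing of infinite order. We can therefore truncate in the time and space indices together, so that each KAM step involves finitely many divisors. Analytic approximation and Whitney smoothness are not needed.
\end{enumerate}

Several ideas are borrowed. Smoothing before KAM goes back to \cite{PT01,BBM14}. The time dependent diagonal normal form is that of \cite{BGMR}. Its description as a function of $H_0$, the late elimination of time and the range $\beta<2l-1$ are due to \cite{III}. Our KAM iteration is a simple case of the usual scheme with truncations and tame estimates, as in \cite{BBM14}. The integral formulae for the homological equations are variants of those used in \cite{II}, and the substitution $y^2=V(x)$ is a classical device for computing periods. What we add to the latter is that it gives a direct description of the symbol classes of \cite{II}. The tools we quote are general ones: the Weyl calculus, the Helffer--Sj\"ostrand formula, Nelson's commutator theorem and basic Sturm--Liouville theory.

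\section{Statement of the Main Result}

Let $l\geq1$ be real. Put $\lambda(x,\xi)=(1+\xi^2+|x|^{2l})^{1/2l}$, $\jx=(1+x^2)^{1/2}$ and $[m]=\max\{m,0\}$. We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

\begin{definition}
A smooth function $p$ on $\R^2$ belongs to $S^{m_1,m_2}$ if, for all $k_1,k_2\geq0$,
\[
|\partial_\xi^{k_1}\partial_x^{k_2}p|\leq C_{k_1,k_2}\lambda^{m_1-lk_1}\jx^{m_2-k_2}\ .
\]
It is \emph{elliptic} if $|p|\asymp\lambda^{m_1}\jx^{m_2}$ outside a compact set. Its Weyl quantization is denoted by $p^w$.
\end{definition}

Note that $S^{m_1,m_2}\subset S^{m_1+[m_2],0}$.

If $l=1$ we take $V=x^2$. If $l>1$ we assume that $V\in S^{0,2l}$ is real and even, that $V'(x)\neq0$ for $x\neq0$, and that $V=|x|^{2l}+O(|x|^{2l-2})$ at infinity. (A complete expansion is assumed in \cite{II}.) Taylor's formula for $V(x+1)-V(x)$ gives
\begin{equation}\label{Vprime}
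V'(x)=2l\,x^{2l-1}+O(x^{2l-2})\ ,\qquad x\to+\infty\ .
\end{equation}
After adding a constant we have $V(0)=0$ and $V\geq0$. We put $h_0=\xi^2+V(x)$, and denote by $\langle p\rangle$ the time average of $p$ on the orbits of $h_0$, which are periodic.

It is classical \cite{T62} that $H_0$ has simple eigenvalues $0<\lambda_1<\lambda_2<\dots$, with $\lambda_j\asymp j^{2l/(l+1)}$, and real eigenfunctions which are alternately even and odd. Matrices always refer to this orthonormal basis. For $s\in\R$, the space $\cH^s$ has the norm $(\sum j^{2s}|\psi_j|^2)^{1/2}$. For $s\geq0$ it is the domain of $H_0^{s(l+1)/2l}$, and by ellipticity it is the space used in \cite{II}.

The frequencies range in $\Omega=[1,2]^n$. The perturbation is the Weyl quantization of a real symbol $W\in C^\infty(\T^n;S^{\beta_1,\beta_2})$. Define
\[
\beta=\beta_1+[\beta_2]\ ,\qquad
\tilde\beta=\begin{cases}\beta+\beta_1+[\beta_2-1]-2l+1&\text{if }\langle W\rangle\equiv0\text{ and }l>1\ ,\\ \beta&\text{otherwise}\ ,\end{cases}
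\]
and $\hat\beta=\max\{\tilde\beta,\beta-2l-2\}$.

\begin{theorem}\label{main}
Assume $\beta<2l-1$. There are $\epsilon_*,C>0$ and, for $0<|\epsilon|<\epsilon_*$, closed sets $\Omega(\epsilon)\subset\Omega$ with the following property. For $\omega\in\Omega(\epsilon)$ there are unitary operators $U_\omega(\phi)$ on $L^2$, $\phi\in\T^n$, such that $\psi=U_\omega(\omega t)\varphi$ turns \eqref{schro} into $\im\dot\varphi=H_\infty\varphi$, where $H_\infty=\diag(\lambda_j^\infty)$ is independent of time and
\begin{equation}\label{eig}
|\lambda_j^\infty-\lambda_j|\leq C|\epsilon|\,j^{\hat\beta/(l+1)}\ .
\end{equation}
Moreover, for every $s\in\R$:
\begin{enumerate}
\item $|\Omega\setminus\Omega(\epsilon)|\to0$ as $\epsilon\to0$;
\item $U_\omega(\phi)$ is bounded on $\cH^s$ and strongly continuous there, and $U_\omega\in C^r(\T^n;B(\cH^{s+r[\beta]};\cH^s))$ for every integer $r\geq1$;
\item $\|U_\omega(\phi)-\uno\|_{B(\cH^{s+\beta/(l+1)};\cH^s)}\leq C_{s,b}|\epsilon|^b$ for every $b<1$.
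\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
The theorem of \cite{II} also assumes $\tilde\beta<l$. Its conclusions are contained in the ones above, with three exceptions. Appendix \ref{examples} shows that in each of them the literal statement is false.
\begin{itemize}
\item[(a)] Continuity in $\phi$ without loss of derivatives must be understood in the strong topology when $\beta>0$.
\item[(b)] In \cite{II} the loss of derivatives in item 2 (for $r=1$) and in item 3 is $\beta$. This follows from Theorem \ref{main} when $\beta\geq0$, and fails when $\beta<0$.
\item[(c)] In \cite{II}, \eqref{eig} is stated with $\tilde\beta$. One has $\hat\beta=\tilde\beta$ unless $l>1$, $\langle W\rangle\equiv0$ and $\beta_1+[\beta_2-1]<-3$. In that case $W$ is compact, and the estimate with $\tilde\beta$ can fail.
\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{Some symbolic calculus}

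Put $\gamma=1/\bigl|\log|\epsilon|\bigr|$ for $0<|\epsilon|<1/3$. A quantity depending on $\epsilon$ is \emph{moderate} if it is $O(|\epsilon|^{-a})$ for every $a>0$. Powers of $\gamma^{-1}$ are moderate, so we shall not have to count them.

\begin{definition}
$\Psi^{m_1,m_2}$ is the space of the families $p^w$, indexed by $\epsilon$, such that all the seminorms of $p$ in $C^\infty(\T^n\times\Omega;S^{m_1,m_2})$ are finite and moderate. We put $\Psi^m=\Psi^{m,0}$ and $\Psi^{-\infty}=\bigcap_m\Psi^m$. The space $\widetilde S^m$ consists of the functions on $\R$ with $|f^{(k)}(E)|\leq C_k\langle E\rangle^{m/2l-k}$ for all $k$, depending on $(\epsilon,\phi,\omega)$ in the same way.
\end{definition}

For a family $P$ we write $\dot P=\omega\cdot\partial_\phi P$. We denote by $P_k$ its Fourier coefficients in $\phi$, by $\bar P$ its mean on $\T^n$, and by $\Pi P=\diag(P_{jj})$ its diagonal part. For $\nu=(k,i,j)$ we put $P_\nu=(P_k)_{ij}$ and $|\nu|=|k|+i+j$. The index $\nu$ is \emph{trivial} if $k=0$ and $i=j$.

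The spaces $S^{m_1,m_2}$ are H\"ormander classes for the metric $\jx^{-2}dx^2+\lambda^{-2l}d\xi^2$. This metric is slowly varying. It is temperate and satisfies the uncertainty principle, because $\jx$ and $\lambda$ are at least $1$ and satisfy Peetre's inequality. We can thus use the following standard facts \cite[Sects.~18.4--18.6]{Ho}, \cite{BC94}.
\begin{itemize}
\item[(C1)] Let $a^w\in\Psi^{m_1,m_2}$, $b^w\in\Psi^{m_1',m_2'}$ and $M_i=m_i+m_i'$. Then $a^wb^w\in\Psi^{M_1,M_2}$, and the remainder after $N$ terms of the Moyal expansion is in $\Psi^{M_1-Nl,M_2-N}$. In particular, with $\{a,b\}=\partial_\xi a\,\partial_xb-\partial_xa\,\partial_\xi b$,
\[
\im[a^w,b^w]\in\Psi^{M_1-l,M_2-1}\ ,\qquad \im[a^w,b^w]-\{a,b\}^w\in\Psi^{M_1-3l,M_2-3}\ .
\]
\item[(C2)] If $A_q\in\Psi^{m_q}$ and $m_q\downarrow-\infty$, there is $A\sim\sum A_q$, which means $A-\sum_{q<N}A_q\in\Psi^{m_N}$ for all $N$. The same holds in $\widetilde S^m$. (Borel's construction applies to our families because they are defined by countably many seminorms.)
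\item[(C3)] An element of $\Psi^m$ has moderate norm in $B(\cH^{s+m/(l+1)};\cH^s)$ for every $s$, and $\bigcap\cH^s$ is the Schwartz space $\mathscr S$. Consequently $R\in\Psi^{-\infty}$ if and only if $\sup_{\nu,\omega}|\nu|^N|\partial_\omega^\alpha R_\nu|$ is moderate for all $N,\alpha$. Indeed, both conditions say that the kernel of $R$ is a moderate family of Schwartz functions.
\end{itemize}

The next two lemmas are of a well known kind. They are proved in Appendix \ref{technical}.

\begin{lemma}\label{func}
If $f\in\widetilde S^m$, then $f(H_0)-f(h_0)^w\in\Psi^{m-l}$. In particular $f(H_0)\in\Psi^m$.
\end{lemma}

\begin{lemma}\label{gap}
One has $\inf_j(\lambda_{j+1}-\lambda_j)>0$.
\end{lemma}

\subsection{Quantum Lie transform}

\begin{lemma}\label{flow}
Let $X\in\Psi^m$ be symmetric, and assume that $m<l$ or that $X$ is diagonal. Then $X$ is essentially selfadjoint on $\mathscr S$. For $|t|\leq1$ and all $s$, the operators $e^{\im t\epsilon X}$ are uniformly bounded and strongly continuous on $\cH^s$. On $\mathscr S$ they are smooth in $(\phi,\omega)$, and their derivatives of order $r$ are moderate in $B(\cH^{s+r[m]/(l+1)};\cH^s)$. Finally, $\epsilon^{-1}(e^{\im t\epsilon X}-\uno)$ is moderate in $B(\cH^{s+m/(l+1)};\cH^s)$.
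\end{lemma}

\begin{proof}
Selfadjointness and boundedness are clear if $X$ is diagonal. Let $m<l$. Then $XH_0^{-1}$ and $H_0^{-1/2}[H_0,X]H_0^{-1/2}$ are bounded, and by Nelson's theorem \cite[Theorem X.37]{RS} these two bounds imply essential selfadjointness. Let $K=H_0^a$ with $a>0$, and $K_\delta=K(1+\delta K)^{-1}$. We have
\[
[K_\delta,X]=(1+\delta K)^{-1}\,[K,X]K^{-1}\,K_\delta\ ,\qquad [K,X]K^{-1}\in\Psi^{m-l}\subset\Psi^0\ .
\]
Since $\epsilon$ times a moderate quantity is bounded, Gronwall's lemma gives $\|K_\delta e^{\im t\epsilon X}\psi\|\leq C_a\|K_\delta\psi\|$. Letting $\delta\to0$ gives the bound on $\cH^s$ for $s>0$, and duality gives it for $s<0$. The other assertions follow from (C3) and repeated use of Duhamel's formula
$e^{\im A}-e^{\im B}=\im\int_0^1e^{\im uA}(A-B)e^{\im(1-u)B}du$.
\end{proof}

\begin{remark}\label{rest}
It follows that, given $r$ and $s$, if $N$ is large and $A\in\Psi^{-N}$, then $e^{\im t\epsilon X}Ae^{-\im t\epsilon X}$ and its derivatives up to order $r$ are moderate in $B(\cH^{-s};\cH^s)$.
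\end{remark}

Let $D$ be independent of $\phi$. The substitution $\psi=e^{-\im X(\omega t)}\varphi$ transforms the Hamiltonian $D+P$ into
\begin{equation}\label{lie}
D+e^{\im X}Pe^{-\im X}-\int_0^1e^{\im tX}Ye^{-\im tX}dt\ ,\qquad Y=\dot X+\im[D,X]\ .
\end{equation}
To see this, differentiate $e^{\im tX}(D-\im\omega\cdot\partial_\phi)e^{-\im tX}$ with respect to $t$. All such identities are understood on $\mathscr S$.

\subsection{Main lemmas}

We start with the small divisors. Put $|a|_{C^1}=\sup_\Omega|a|+\sup_\Omega|\nabla a|$. A real diagonal operator $D=\diag(\mu_j(\omega))$ is \emph{admissible} if, for all $i,j$,
\begin{equation}\label{adm}
|(\mu_i-\lambda_i)-(\mu_j-\lambda_j)|_{C^1}\leq c_0|\lambda_i-\lambda_j|\ ,\qquad c_0=1/(8\sqrt n)\ .
\end{equation}
Its divisors are $d_\nu(D)=\omega\cdot k+\mu_i-\mu_j$. For admissible $D$, nontrivial $\nu$ and small $\delta$ we have, uniformly,
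\begin{equation}\label{meas}
\bigl|\{\omega\in\Omega:\ |d_\nu(D)|<\delta\}\bigr|\lesssim\delta\ .
\end{equation}
Indeed, if $|\lambda_i-\lambda_j|\geq4\sqrt n|k|$, then $|d_\nu|\geq\frac38|\lambda_i-\lambda_j|$ and the set is empty by Lemma \ref{gap}. Otherwise the derivative of $d_\nu$ in the direction $k/|k|$ is at least $|k|/2$.

Fix $\tau=n+3$. By \eqref{meas}, the closed set
\[
\Omega_0=\{\omega\in\Omega:\ |d_\nu(H_0)|\geq\gamma|\nu|^{-\tau}\text{ for all nontrivial }\nu\}
\]
satisfies $|\Omega\setminus\Omega_0|\lesssim\gamma$. To keep all objects defined on the whole of $\Omega$, we fix a smooth, real, odd function $\inv$ with $\inv(t)=1/t$ for $|t|\geq1$, and put $\inv_\delta(t)=\delta^{-1}\inv(t/\delta)$. Then $\inv_\delta(t)=1/t$ for $|t|\geq\delta$, and its $q$-th derivative is $O(\delta^{-q-1})$.

Define $\Gamma P$ by $(\Gamma P)_{ij}=-\im P_{ij}/(\lambda_i-\lambda_j)$ for $i\neq j$ and $(\Gamma P)_{jj}=0$, so that $\im[H_0,\Gamma P]=P-\Pi P$. The following two lemmas are proved in Section \ref{proofs}.

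\begin{lemma}\label{stat}
Let $P\in\Psi^{m_1,m_2}$ with $m_2>-1$, and let $m=m_1+m_2$. Then $\Pi P=f(H_0)$ modulo $\Psi^{-\infty}$ for some $f\in\widetilde S^m$. In particular $\Pi P\in\Psi^m$. Moreover $\Gamma P\in\Psi^{m-l+1}$. For the perturbation $W$ one has $\Pi W\in\Psi^{\hat\beta}$.
\end{lemma}

\begin{lemma}\label{hom}
There is a linear map $\cG$, acting on classes modulo $\Psi^{-\infty}$, which sends $\Psi^m$ into $\Psi^{m-l+1}$ for every $m$ and has the following property. If $P$ is symmetric, the class $\cG P$ contains a symmetric $X$ such that
\begin{equation}\label{homeq}
\cL X:=\dot X+\im[H_0,X]=P-\Pi P\qquad\text{for }\omega\in\Omega_0\ .
\end{equation}
\end{lemma}

\subsection{The smoothing theorem}

\begin{theorem}\label{smoothing}
Assume $\beta<2l-1$. There are symmetric $X\in\Psi^{\beta-l+1}$, $G\in\Psi^\beta$, $Q\in\Psi^{\hat\beta}$ and $R\in\Psi^{-\infty}$, with $G$ diagonal, such that for $\omega\in\Omega_0$ the substitution $\psi=e^{-\im\epsilon X}e^{-\im\epsilon G}\varphi$ transforms $H_0+\epsilon W$ into
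\[
D+\epsilon^2R\ ,\qquad D=H_0+\epsilon\,\Pi(\bar W+\epsilon\bar Q)\ .
\]
For small $\epsilon$, $D$ satisfies \eqref{adm} with $c_0/2$ in place of $c_0$.
\end{theorem}

\begin{proof}
Put $\sigma=2l-1-\beta>0$. In both cases of the definition of $\tilde\beta$ we have
\begin{equation}\label{orders}
\beta_1+[\beta_2-1]-\sigma\leq\hat\beta\leq\beta\ .
\end{equation}

\emph{The fixed point.} We work modulo $\Psi^{-\infty}$. Given a symmetric $Q\in\Psi^{\hat\beta}$, put
\[
P=W+\epsilon Q\ ,\qquad X=\cG P\in\Psi^{\beta-l+1}\ ,\qquad Y=P-\Pi P\in\Psi^\beta\ .
\]
By (C1), $\ad_X=\im[X,\cdot\,]$ maps $\Psi^m$ into $\Psi^{m-\sigma}$. So we can define the symmetric class
\begin{equation}\label{F}
F(Q)\sim\sum_{q\geq1}\frac{\epsilon^{q-1}}{q!}\ad_X^q\Bigl(W-\frac{Y}{q+1}\Bigr)\ .
\end{equation}
We have $\ad_XW\in\Psi^{\beta_1-\sigma,\beta_2-1}\subset\Psi^{\hat\beta}$ by \eqref{orders}, and $Y-W\in\Psi^{\hat\beta}$ by Lemma \ref{stat}. Hence $F(Q)\in\Psi^{\hat\beta}$.

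If $Q$ changes by an element of $\Psi^m$, $m\leq\hat\beta$, then $Y$ changes by an element of $\Psi^m$ and $X$ by one of $\Psi^{m-l+1}$. By multilinearity the $q$-th term of \eqref{F} changes by an element of $\Psi^{m-q\sigma}$. Thus
\[
Q-Q'\in\Psi^m\quad\Longrightarrow\quad F(Q)-F(Q')\in\Psi^{m-\sigma}\ .
\]
The iterates of $F$ therefore satisfy $F^{p+1}(0)-F^p(0)\in\Psi^{\hat\beta-p\sigma}$, and the asymptotic sum $Q$ of these differences solves $F(Q)=Q$.

\emph{The first transformation.} Fix a symmetric representative $Q$, and then choose $X$ satisfying \eqref{homeq}. Lemma \ref{flow} applies, because $\beta-l+1<l$. For all $\omega\in\Omega$, define $R'$ by
\[
e^{\im\epsilon X}We^{-\im\epsilon X}-\int_0^1e^{\im t\epsilon X}Ye^{-\im t\epsilon X}dt=\Pi P+\epsilon R'\ .
\]
Expand the conjugations by Taylor's formula. The term of order zero is $W-Y=\Pi P-\epsilon Q$. Thus $R'$ is the sum of the terms $q<N$ of \eqref{F}, minus $Q$, plus integrals of conjugates of $\epsilon^{N-1}\ad_X^NW$ and $\epsilon^{N-1}\ad_X^NY$. These two operators are in $\Psi^{\beta-N\sigma}$, and so is the partial sum minus $Q$, since $F(Q)=Q$. As $N$ is arbitrary, Remark \ref{rest} and (C3) give $R'\in\Psi^{-\infty}$. By \eqref{lie}, for $\omega\in\Omega_0$ the new Hamiltonian is $H_0+\epsilon\Pi P+\epsilon^2R'$.

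\emph{The second transformation.} With $\delta_k=\gamma(|k|+2)^{-\tau}$, put
\[
G=-\im\sum_{k\neq0}\inv_{\delta_k}(\omega\cdot k)\,\Pi P_k\,e^{\im k\cdot\phi}\in\Psi^\beta\ .
\]
This operator is symmetric and diagonal, and $\dot G=\Pi P-\Pi\bar P$ on $\Omega_0$. Since diagonal operators commute, \eqref{lie} gives the Hamiltonian $D+\epsilon^2R$, with $R=e^{\im\epsilon G}R'e^{-\im\epsilon G}$. By Remark \ref{rest}, $R\in\Psi^{-\infty}$.

Finally, $\Pi\bar P=f(H_0)$ modulo $\Psi^{-\infty}$, with $f\in\widetilde S^\beta$. Since $\beta<2l$, the suprema of $|\partial_Ef|$ and $|\partial_E\nabla_\omega f|$ are moderate. By the mean value theorem and Lemma \ref{gap}, so is $\sup_{i\neq j}|\bar P_{ii}-\bar P_{jj}|_{C^1}/|\lambda_i-\lambda_j|$. Multiplying by $\epsilon$ gives the last assertion.
\end{proof}

\subsection{The KAM iteration and end of the proof of Theorem \ref{main}}

For $s\geq0$ define $\|A\|_s=\sum_\nu|\nu|^s|A_\nu|_{C^1}$. In a product, entries with indices $\nu'$ and $\nu''$ contribute to an index $\nu$ with $|\nu|\leq|\nu'|+|\nu''|\leq|\nu'||\nu''|$. Hence each norm is submultiplicative, and
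\begin{equation}\label{tame}
\|A_1\cdots A_p\|_s\leq p^s\sum_h\|A_h\|_s\prod_{h'\neq h}\|A_{h'}\|_0\ .
\end{equation}
Moreover $\|A\|_{2s+r}$ controls the norm of $A$ in $C^r(\T^n;B(\cH^{-s};\cH^s))$.

\begin{lemma}\label{kam}
Let $D$ and $R$ be as in Theorem \ref{smoothing}. For small $\epsilon$ there are a closed set $\Omega_1$ with $|\Omega\setminus\Omega_1|\lesssim\gamma$, unitary operators $U_\infty(\phi)$ and a real diagonal $Z$ independent of $\phi$, such that
\[
\|U_\infty-\uno\|_s+\|Z\|_s\leq C_s|\epsilon|\qquad\text{for all }s\geq0\ ,
\]
and such that $U_\infty$ transforms $D+\epsilon^2R$ into $D+Z$ for $\omega\in\Omega_1$.
\end{lemma}

\begin{proof}
In this proof subscripts $q$ count the steps. Start from $D_0=D$ and $R_0=\epsilon^2R$, so that $\|R_0\|_s\leq C_s|\epsilon|^{3/2}$ for all $s$. Put $N_q=2^q/\gamma$ and $a=2\tau+3$.

\emph{One step.} Split $R_q=Z_q+Y_q+T_q$, where $Z_q$ contains the trivial indices, $Y_q$ the nontrivial ones with $|\nu|\leq N_q$, and $T_q$ the others. Define, on all of $\Omega$,
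\begin{gather*}
(X_q)_\nu=-\im\inv_{N_q^{-\tau}}\bigl(d_\nu(D_q)\bigr)(Y_q)_\nu\ ,\qquad D_{q+1}=D_q+Z_q\ ,\\
R_{q+1}=T_q+\bigl(e^{\im X_q}R_qe^{-\im X_q}-R_q\bigr)-\int_0^1\bigl(e^{\im uX_q}Y_qe^{-\im uX_q}-Y_q\bigr)du\ .
\end{gather*}
All these operators are symmetric. By \eqref{lie}, $e^{-\im X_q}$ transforms $D_q+R_q$ into $D_{q+1}+R_{q+1}$ whenever
\begin{equation}\label{mel}
|d_\nu(D_q)|\geq N_q^{-\tau}\qquad\text{for all nontrivial $\nu$ with }|\nu|\leq N_q\ .
\end{equation}
Suppose that
\begin{equation}\label{ind}
D_q\text{ is admissible and }N_q^a\|R_q\|_0\leq2^{-q}\ .
\end{equation}
For $|\nu|\leq N_q$ we then have $|\nabla d_\nu|\leq|k|+|\lambda_i-\lambda_j|\lesssim N_q^2$. So, for small $\epsilon$, $\|X_q\|_s\leq N_q^a\|R_q\|_s$ for all $s$, and in particular $\|X_q\|_0\leq2^{-q}$. Expanding the exponentials and using \eqref{tame}, we obtain
\begin{equation}\label{key}
\|R_{q+1}\|_s\leq N_q^{-t}\|R_q\|_{s+t}+C_s2^{-q}\|R_q\|_s\qquad\text{for all }s,t\geq0\ .
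\end{equation}

\emph{Induction.} Assume \eqref{ind} for $q<p$. The constants below do not depend on $p$. Taking $t=0$ in \eqref{key} gives $\|R_q\|_s\leq C'_s\|R_0\|_s$ for $q\leq p$. For general $t$, the numbers $u_q=2^{qt}\|R_q\|_s$ then satisfy
\[
u_{q+1}\leq2^tC'_{s+t}\|R_0\|_{s+t}+C_s2^{t-q}u_q\ .
\]
The last coefficient is at most $1/2$ after a number of steps which depends only on $s$ and $t$. Therefore
\begin{equation}\label{decay}
\|R_q\|_s\leq C_{s,t}2^{-qt}|\epsilon|^{3/2}\ ,\qquad q\leq p\ .
\end{equation}
We use this with $s=0$ and $t=a+1$. It gives $N_p^a\|R_p\|_0\lesssim\gamma^{-a}|\epsilon|^{3/2}2^{-p}$ and $\|D_p-D\|_0\lesssim|\epsilon|^{3/2}$. By Lemma \ref{gap}, \eqref{ind} holds for $q=p$ if $|\epsilon|$ is below a threshold independent of $p$. Below this one threshold, \eqref{decay} holds for all $q$, $s$ and $t$.

\emph{The limit.} By \eqref{decay}, $\sum_q(\|X_q\|_s+\|Z_q\|_s)\leq C_s|\epsilon|$. Thus $Z=\sum Z_q$ and $U_\infty=\lim e^{-\im X_0}\cdots e^{-\im X_q}$ exist and satisfy the stated bounds. Let $\Omega_1$ be the set where \eqref{mel} holds for all $q$. On $\Omega_1$ the conjugation identities pass to the limit and give $(D+R_0)U_\infty-\im\dot U_\infty=U_\infty(D+Z)$. Condition \eqref{mel} involves $O(N_q^{n+2})$ indices, so \eqref{meas} gives $|\Omega\setminus\Omega_1|\lesssim\sum_qN_q^{-1}=2\gamma$.
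\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Take
\[
\Omega(\epsilon)=\Omega_0\cap\Omega_1\ ,\qquad U_\omega=e^{-\im\epsilon X}e^{-\im\epsilon G}U_\infty\ ,\qquad H_\infty=D+Z\ .
\]
Item 1 holds because $\gamma\to0$. Next, $\lambda_j^\infty-\lambda_j=\epsilon\bar W_{jj}+\epsilon^2\bar Q_{jj}+Z_{jj}$. Here $\Pi W\in\Psi^{\hat\beta}$ does not depend on $\epsilon$, the seminorms of $\epsilon Q$ in $\Psi^{\hat\beta}$ are bounded, and $|Z_{jj}|\leq C_s|\epsilon|j^{-s}$ for all $s$. So (C3) gives \eqref{eig}.

Both $X$ and $G$ belong to $\Psi^\beta$. Lemmas \ref{flow} and \ref{kam} therefore give item 3 and the first part of item 2. They also show that the derivatives of $U_\omega$ up to order $r+1$ are uniformly bounded from $\cH^{s+(r+1)[\beta]/(l+1)}$ to $\cH^s$. Hence $U_\omega$ is of class $C^r$ in the corresponding operator norm. Since $(r+1)/(l+1)\leq r$ for $r\geq1$, item 2 follows.
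\end{proof}

\section{Proof of the main lemmas}\label{proofs}

\subsection{The classical homological equation}

By \eqref{Vprime} we can choose a smooth function $y(x)$ with $y'>0$ everywhere and $y=\operatorname{sgn}(x)\sqrt{V(x)}$ for large $|x|$. For $l=1$ we take $y=x$. Then $y\in S^{0,l}$, $\langle y\rangle\asymp\jx^l$, $y'\asymp\jx^{l-1}$, and $v=V-y^2$ has compact support.

In this subsection symbols are considered on the region $h_0>E_0$. We take $E_0$ so large that $\xi^2\geq h_0/2\geq1+2\max|v|$ there, whenever $x$ is near the support of $v$. Quotients such as $v/\xi^2$ are understood to vanish off that support. The map
\[
(x,\xi)\mapsto(y,\eta)\ ,\qquad\eta=\xi\sqrt{1+v/\xi^2}\ ,
\]
is a diffeomorphism onto $\{y^2+\eta^2>E_0\}$, and $h_0=y^2+\eta^2$. Introduce polar coordinates $y=\rho\sin\theta$, $\eta=\rho\cos\theta$. The radius $\rho=\sqrt{h_0}$ is elliptic in $S^{l,0}$. The Hamiltonian vector field annihilates $\rho$ and sends $y$ to $2\xi y'$. Hence
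\begin{equation}\label{field}
\{h_0,\cdot\}=2\xi\partial_x-V'\partial_\xi=w\,\partial_\theta\ ,\qquad w=\frac{2y'}{\sqrt{1+v/\xi^2}}\ ,
\end{equation}
and $w$ is elliptic in $S^{0,l-1}$. Put $\cE=\rho\partial_\rho$ and $g=\jx^l/\rho$, and note that $g\lesssim1$.

\begin{lemma}\label{polar}
A smooth function $p$ belongs to $S^{m_1,m_2}$ if and only if
\[
|g^b\cE^a\partial_\theta^bp|\leq C_{a,b}\lambda^{m_1}\jx^{m_2}\qquad\text{for all }a,b\geq0\ .
\]
The two families of seminorms are equivalent.
\end{lemma}

\begin{proof}
From $\cE y=y$ and $\cE h_0=2h_0$ we get $\cE x=y/y'\in S^{0,1}$ and $\cE\xi=\xi+(2v-v'y/y')/(2\xi)\in S^{l,0}$. Together with \eqref{field} this gives
\[
\begin{pmatrix}\cE\\ g\partial_\theta\end{pmatrix}
=\begin{pmatrix}\cE x/\jx&\cE\xi/\rho\\ 2g\xi/(w\jx)&-gV'/(w\rho)\end{pmatrix}
\begin{pmatrix}\jx\partial_x\\ \rho\partial_\xi\end{pmatrix}\ .
\]
The entries of the matrix are in $S^{0,0}$. Its determinant is $-g\,\cE h_0/(w\jx\rho)=-2\jx^{l-1}/w$, which is elliptic in $S^{0,0}$. So the inverse matrix also has entries in $S^{0,0}$. Consequently the products of at most $N$ vector fields from either pair span the same $S^{0,0}$-module.

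Each of the four fields sends an elliptic symbol $e$ into $e\,S^{0,0}$. We may therefore move the factors $\jx$, $\rho$ and $g$ to the left. Since $[\cE,\partial_\theta]=0$, the module is spanned by the operators $g^b\cE^a\partial_\theta^b$ with $a+b\leq N$. It is also spanned by the operators $\rho^a\jx^b\partial_\xi^a\partial_x^b$ with $a+b\leq N$, which define $S^{m_1,m_2}$.
\end{proof}

For $\kappa\in C^\infty([0,2\pi])$ put
\[
(I_\kappa p)(\rho,\theta)=\int_0^{2\pi}\kappa(t)\,p(\rho,\theta+t)\,dt\ .
\]
This operator commutes with $\cE$, and integration by parts gives
\begin{equation}\label{parts}
\partial_\theta I_\kappa p=\bigl(\kappa(2\pi)-\kappa(0)\bigr)p-I_{\kappa'}p\ .
\end{equation}

\begin{lemma}\label{circle}
If $m_2>-l$, then $(\kappa,p)\mapsto I_\kappa p$ is continuous from $C^\infty([0,2\pi])\times S^{m_1,m_2}$ to $S^{m_1+m_2,0}$.
\end{lemma}

\begin{proof}
We use Lemma \ref{polar}. Since $m_2/l>-1$ and $\rho\asymp\lambda^l$,
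\[
|\cE^aI_\kappa p|\lesssim\lambda^{m_1}\int_0^{2\pi}\langle\rho\sin t\rangle^{m_2/l}dt\lesssim\lambda^{m_1+m_2}\ .
\]
By \eqref{parts}, $g^b\cE^a\partial_\theta^bI_\kappa p$ is a linear combination of $g^b\cE^aI_{\kappa^{(b)}}p$ and of the terms $g^b\cE^a\partial_\theta^cp$ with $c<b$. The first is covered by the last estimate. The others are bounded by a constant times
\[
g\,\lambda^{m_1}\jx^{m_2}\asymp\lambda^{m_1-l}\jx^{m_2+l}\lesssim\lambda^{m_1+m_2}\ .\qedhere
\]
\end{proof}

\begin{lemma}\label{classical}
Let $p\in S^{m_1,m_2}$ with $m_2>-1$, and let $m=m_1+m_2$. There are $f\in\widetilde S^m$ and $\chi\in S^{m-l+1,0}$, defined on $\R$ and $\R^2$ and depending linearly and continuously on $p$, such that outside a fixed compact set
\[
\langle p\rangle=f(h_0)\ ,\qquad\{h_0,\chi\}=p-f(h_0)\ .
\]
\end{lemma}

\begin{proof}
By \eqref{field}, the period is $T=I_1(1/w)$ and $\langle p\rangle=I_1(p/w)/T$. Lemma \ref{circle} gives $T\in S^{1-l,0}$, and $T$ is elliptic because $0<w\lesssim\lambda^{l-1}$. The same lemma then gives $\langle p\rangle\in S^{m,0}$. This is a function $f$ of $E=\rho^2$ alone, and $f\in\widetilde S^m$ because $\cE=2E\partial_E$.

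Put $u=(p-\langle p\rangle)/w\in S^{m_1,m_2-l+1}+S^{m,1-l}$ and $\chi=I_\kappa u$ with $\kappa(t)=t/2\pi$. Then $\chi\in S^{m-l+1,0}$ by Lemma \ref{circle}. Since $I_1u=0$, \eqref{parts} gives $\partial_\theta\chi=u$, which is the required equation. Finally, multiply $f$ and $\chi$ by a smooth function of the energy which vanishes below $E_0+1$ and equals $1$ above $E_0+2$.
\end{proof}

\subsection{The quantum homological equations}

\begin{proof}[Proof of Lemma \ref{stat}]
Apply Lemma \ref{classical} to the symbol of $P$. The Moyal bracket with $\xi^2$ equals the Poisson bracket, and $V\in S^{0,2l}$. So (C1) gives
\begin{equation}\label{step}
P-\im[H_0,\chi^w]-f(h_0)^w\in\Psi^{m-4l+1,2l-3}\subset\Psi^{m-l}\ .
\end{equation}
By Lemma \ref{func}, $P=\im[H_0,\chi^w]+f(H_0)+P'$ with $P'\in\Psi^{m-l}$. We repeat the argument with $P'$, and so on, and sum asymptotically. With a new $f\in\widetilde S^m$ we obtain
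\[
P=\im[H_0,X]+f(H_0)+S\ ,\qquad X\in\Psi^{m-l+1}\ ,\quad S\in\Psi^{-\infty}\ .
\]
Taking matrix elements, we find
\[
\Pi P=f(H_0)+\Pi S\ ,\qquad\Gamma P=X-\Pi X+\Gamma S\ .
\]
By (C3) and Lemma \ref{gap}, $\Pi S$ and $\Gamma S$ are in $\Psi^{-\infty}$. This proves the assertion on $\Pi P$. Applied to $X$, that assertion gives $\Pi X\in\Psi^{m-l+1}$, whence $\Gamma P\in\Psi^{m-l+1}$.

In particular $\Pi W\in\Psi^\beta$. It remains to treat the case $l>1$, $\langle W\rangle\equiv0$. We use \eqref{step} for $W\in\Psi^{\beta,0}$, where now $f=0$. It shows that $\Pi W$ is the diagonal part of an element of $\Psi^{\beta-4l+1,2l-3}$. Since $2l-3>-1$, the first assertion gives $\Pi W\in\Psi^{\beta-2l-2}\subset\Psi^{\hat\beta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hom}]
It suffices to construct $X'\in\Psi^{m-l+1}$, linear in $P$ modulo $\Psi^{-\infty}$, such that
\begin{equation}\label{approx}
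\cL X'=P-\Pi P-S\quad\text{on }\Omega_0\ ,\qquad\text{with }S\in\Psi^{-\infty}\ .
\end{equation}
Indeed, $(\cL X')_\nu=\im d_\nu(H_0)X'_\nu$, so on $\Omega_0$ we have $S_\nu=0$ for trivial $\nu$. We then obtain \eqref{homeq} by adding to $X'$ the element of $\Psi^{-\infty}$ with coefficients $-\im\inv_{\gamma|\nu|^{-\tau}}(d_\nu(H_0))S_\nu$. Since $\cL$ and $\Pi$ commute with taking adjoints, we can define $\cG P=\frac12\bigl(X'(P)+X'(P^*)^*\bigr)$ and take the symmetric part of the solution.

\emph{The case $l>1$.} Here $\Gamma$ lowers the order by $l-1>0$, and we put
\[
X'\sim\sum_{q\geq0}(-\omega\cdot\partial_\phi)^q\,\Gamma^{q+1}P\ .
\]
Applying $\cL$ to the first $N$ terms gives $P-\Pi P-(-\omega\cdot\partial_\phi)^N\Gamma^NP$. This proves \eqref{approx}.

\emph{The case $l=1$.} Here $\lambda_j=2j-1$ and $\im[H_0,\chi^w]=(2\partial_\theta\chi)^w$ exactly. For $k\neq0$ let $p_k$ be the symbol of $P_k-\Pi P_k$, and put $\kappa_k(t)=e^{\im\omega\cdot k(t-\pi)/2}$. By \eqref{parts},
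\[
(2\partial_\theta+\im\omega\cdot k)I_{\kappa_k}p_k=4\im\,s_k\,p_k\ ,\qquad s_k=\sin(\pi\omega\cdot k/2)\ .
\]
The even integer nearest to $\omega\cdot k$ equals $\lambda_j-\lambda_i$ for some $i,j\lesssim|k|$. So on $\Omega_0$ we have $|s_k|\geq\operatorname{dist}(\omega\cdot k,2\Z)\geq\delta_k:=c\gamma|k|^{-\tau}$, with $c>0$ fixed. Define
\[
\chi=\frac1{4\im}\sum_{k\neq0}\inv_{\delta_k}(s_k)\,(I_{\kappa_k}p_k)\,e^{\im k\cdot\phi}\ ,
\]
and cut it off at low energy as before. The seminorms of $\kappa_k$ and $\inv_{\delta_k}(s_k)$, including derivatives in $\omega$, grow polynomially in $|k|$ and $\gamma^{-1}$, while those of $p_k$ decrease rapidly in $k$. Lemma \ref{circle} therefore gives $\chi^w\in\Psi^m$, and $X'=\Gamma\bar P+\chi^w$ satisfies \eqref{approx}.
\end{proof}

\appendix

\section{Some technical lemmas}\label{technical}

\begin{proof}[Proof of Lemma \ref{func}]
We use the standard parametrix argument. By (C1) the assertion is stable under products of functions, and it is trivial for $f(E)=E+\im$. Factoring out an integer power of $E+\im$, we may assume that $\mu=m/2l\in[-1,0)$. This range includes $(E+\im)^{-1}$.

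Put $M_z=\langle z\rangle/|\operatorname{Im}z|$. The Helffer--Sj\"ostrand formula \cite[Appendix C]{DG} states that
\[
f(E)=\int_\C\frac{\Phi(z)}{E-z}\,d^2z\ ,\qquad|\Phi(z)|\leq C_N\langle z\rangle^{\mu-1}M_z^{-N}\quad\text{for all }N\ ,
\]
where $\pi\Phi$ is the $\bar\partial$ derivative of an almost analytic extension of $f$. The extension is a Borel sum. As in (C2), it can be chosen smooth in the parameters, with moderate constants.

Let $b_z=(h_0-z)^{-1}$. We have $|b_z|\lesssim M_z(\lambda^{2l}+\langle z\rangle)^{-1}$. By the chain rule, for $0\leq\vartheta\leq1$ each seminorm of $b_z$ in $S^{-2l\vartheta,0}$ is $O(M_z^C\langle z\rangle^{\vartheta-1})$ for some $C$. Take $\vartheta=1$. Since $\{h_0,b_z\}=0$, (C1) shows that $T_z=\uno-(H_0-z)b_z^w$ has seminorms $O(M_z^C)$ in $\Psi^{-2l}$. Now multiply the identity
\[
(H_0-z)^{-1}=\sum_{q<N}b_z^wT_z^q+(H_0-z)^{-1}T_z^N
\]
by $\Phi$ and integrate. The term $q=0$ gives $f(h_0)^w$. For $q\geq1$ we estimate $b_z$ with $\vartheta=-\mu/2$. Since $\langle z\rangle^{\mu/2-2}$ is integrable, we obtain an element of $\Psi^{m/2-2lq}\subset\Psi^{m-l}$. The resolvent has norm at most $M_z/\langle z\rangle$ on every $\cH^s$. So, for large $N$, the last integral and its derivatives are moderate in $B(\cH^{-s};\cH^s)$. By (C3), $f(H_0)$ differs from the asymptotic sum of the terms $q\geq0$ by an element of $\Psi^{-\infty}$.
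\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
Since the spectrum is simple, it is enough to consider large eigenvalues. Let $u$ be a real normalized eigenfunction with eigenvalue $E$, and put $J_a=\int\jx^{al}u^2$. The virial identity gives $E=\int(V+xV'/2)u^2\lesssim J_2$, and (C3) gives $J_4\lesssim E^2$. H\"older's inequality $J_2\leq J_1^{2/3}J_4^{1/3}$ then yields $J_1\gtrsim E^{1/2}$.

We integrate $(u'^2+(E-V)u^2)'=-V'u^2$ over $x>0$, where $V'\geq c\jx^l-C$ by \eqref{Vprime}. As $u^2$ is even, for large $E$ we get
\[
u'(0)^2+Eu(0)^2=\int_0^\infty V'u^2\gtrsim E^{1/2}\ .
\]
Of two consecutive eigenfunctions one, $u$, is even and the other, $\tilde u$, is odd. Let $E\asymp\tilde E$ be their eigenvalues. Integrating the derivative of their Wronskian gives
\[
|E-\tilde E|\geq\Bigl|(E-\tilde E)\int_0^\infty u\tilde u\Bigr|=|u(0)\tilde u'(0)|\gtrsim E^{-1/4}\tilde E^{1/4}\gtrsim1\ .\qedhere
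\]
\end{proof}

\section{Examples for Remark \ref{compare}}\label{examples}

This appendix is not used in the proof. Any reducing map $U$ satisfies
\begin{equation}\label{conj}
(H_0+\epsilon W)U-\im\dot U=UH_\infty\ .
\end{equation}

\emph{Points (a) and (b).} Let $n=1$ and $W=\cos\phi\,H_0^{\beta/2l}$ with $\beta<l$, and put $b_j=\epsilon\lambda_j^{\beta/2l}/\omega$. By \eqref{conj}, the $j$-th row of $U$ is a unit vector of the form
\[
u_j(\phi)=e^{-\im b_j\sin\phi}\,u_j(0)\,e^{\im\phi(H_\infty-\lambda_j)/\omega}\ .
\]
The scalar products of $u_j(\phi+t)$ with $u_j(\phi)$ at $\phi=0$ and at $\phi=\pi$ differ by the factor $e^{2\im b_j\sin t}$. If $\beta>0$, this factor equals $-1$ along a sequence $t_j\to0$. So $U$ is not norm continuous on $L^2$.

If $\beta<0$, the identity $U_{jj}(0)U_{jj}(\pi)=e^{2\im b_j}U_{jj}(\pi/2)^2$ gives $\sup_\phi|U_{jj}-1|\gtrsim|\epsilon|j^{\beta/(l+1)}$. So the index in item 3 cannot be lowered. Also, $U$ cannot map $\cH^\beta$ boundedly into $L^2$, since a unitary operator is not compact.

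\emph{Point (c).} Let $V=x^4$, and let $\chi$ be smooth, real and equal to $x\xi h_0^{-2}$ for large $h_0$. Put $W=\{h_0,\chi\}\in S^{-4,0}$. Then $\langle W\rangle\equiv0$, $\tilde\beta=-11$ and $\hat\beta=-10$. The Moyal expansion terminates and gives $\im[H_0,\chi^w]=(W+p)^w$, where, on a high energy level $h_0=E$,
\[
p=x\partial_\xi^3\chi=x^2E^{-3}\bigl(-12+144\,\xi^2/E-192\,\xi^4/E^2\bigr)\ .
\]
Averaging $\{h_0,x^3\xi\}$ and $\{h_0,x^3\xi^3\}$ gives $\langle x^2\xi^2\rangle=\frac25E\langle x^2\rangle$ and $\langle x^2\xi^4\rangle=\frac4{15}E^2\langle x^2\rangle$, where brackets denote averages. Hence $\langle p\rangle=-\frac{28}5E^{-3}\langle x^2\rangle$, which has size $E^{-5/2}$. By \eqref{step} and Lemma \ref{func}, $W_{jj}=-(p^w)_{jj}\asymp j^{-10/3}$ for large $j$.

On the other hand, the mean of the $(j,j)$ entry of \eqref{conj} reads $(\lambda_j^\infty-\lambda_j)\bar U_{jj}=\epsilon(W\bar U)_{jj}$. By item 3, $(\lambda_j^\infty-\lambda_j)/\epsilon\to W_{jj}$ as $\epsilon\to0$. So \eqref{eig} cannot hold with the exponent $\tilde\beta/3=-11/3$.

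\end{document}
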